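\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\bW}{\mathbf W}
\newcommand{\be}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\tO}{\tilde O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ave}{ave}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}
\title[Exact and efficient inference]{Exact and efficient inference on the relationship between functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
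Tests for a relationship between two time series, with other series held fixed, usually have only an asymptotic level, and only when the errors are weakly dependent. We study a linear regression between real, vector or function valued series whose errors are independent of the regressors. We construct a confidence interval whose coverage is guaranteed for every sample size, every design and every stationary error sequence. We then prove that the guarantee is asymptotically free. If the regressors are weakly dependent and nondegenerate, then for every ergodic law of the errors the associated test attains the local power envelope of the tests that know this law. No moment, mixing or smoothness condition is placed on the errors. A least squares version agrees asymptotically with the Newey--West interval when the errors are merely uncorrelated with the regressors. For a deterministic regressor in Gaussian white noise we give a necessary and sufficient condition for the guarantee to be free.
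\end{abstract}

\maketitle

\section{Introduction and results}\label{first}

An analyst who observes two time series wants to know whether they are related, how strongly, and whether the relationship survives when other series are taken into account. The intraday return curves of two stocks, for instance, will be dependent simply because both follow the market. Serial dependence makes these questions difficult in two ways. It distorts the level of a test, and it determines which test is the most powerful. The purpose of this paper is to show that both difficulties can be removed at once, with no knowledge of the dependence in the errors.

The portmanteau tests of Haugh (1976) and Hong (1996) compare sample cross--correlations with a limit distribution. Horv\'ath and Rice (2015) developed such a test for functional time series. They assume that both series are approximable Bernoulli shifts with more than four moments, and their simulations show rejection rates of up to 27\% at the nominal 5\% level when the serial dependence is strong. Harris (2020) and Yuan and Shou (2024) obtained finite sample validity under stationarity alone by shifting one series against the other, at the price of a factor of two in the level. Yao and Zhou (2026) proved that a shift test is consistent without mixing conditions, provided that the series share no nontrivial eigenvalue; Ryabko (2017) had shown that some restriction is needed. These papers do not treat control variables or confidence intervals.

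With control variables, the standard tools are autocorrelation robust tests such as that of Newey and West (1987). Their finite sample size can be as large as one, even for Gaussian errors, and enlarging the critical value helps only under conditions on the design; see Preinerstorfer and P\"otscher (2016) and P\"otscher and Preinerstorfer (2018, 2019). The test of Lei and Bickel (2021) is exact, meaning that its level holds at every sample size, but it requires exchangeable errors. The same is true of the method of Chernozhukov et al (2021), which is approximately valid under mixing.

Efficiency has its own literature. Hannan (1963) showed that the spectral density of the errors can be estimated without asymptotic loss, and Stone (1975) and Bickel (1982) showed the same for the density of independent errors. Steigerwald (1992) and Drost et al (1997) extended this to finitely parametrized dynamics with independent innovations, and Hodgson (1997) considered conditionally symmetric martingale differences. We are not aware of a published procedure that adapts to the whole law of a stationary error sequence, or of one that is exact for all stationary errors and efficient even for Gaussian white noise.

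Let $\HH$ be a real separable Hilbert space, such as $L^2[0,1]$ or $\RR$. We observe $\HH$--valued series satisfying
\begin{equation}\label{model}
Y_i=\mu+\beta X_i+\sum_{a=1}^p\gamma_aZ_{i,a}+\epsilon_i,\qquad 1\le i\le n,
\end{equation}
where $\mu\in\HH$ and $\beta,\gamma_1,\dots,\gamma_p\in\RR$ are unknown. This is the factor model for price curves of Kokoszka et al (2015). The regressors may be lags or known transformations of other series. We write $W_i=(W_{i,0},\dots,W_{i,p})=(X_i,Z_{i,1},\dots,Z_{i,p})$ and $W_ic=\sum_ac_aW_{i,a}$ for $c\in\RR^{p+1}$. We seek a confidence interval for $\beta$ and a test of
$$
H_0:\ \beta=\beta_0\qquad\mbox{against}\qquad H_A:\ \beta>\beta_0 .
$$
\begin{assumption}\label{as-1}
The sequence $\{\epsilon_i\}_{i=-\infty}^\infty$ is strictly stationary and independent of the regressors.
\end{assumption}
\noindent If $p=0$ and $\beta_0=0$, then $H_0$ says that the two series are independent, which is the hypothesis of Horv\'ath and Rice (2015).

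Our procedure compares the estimate of $\beta$ with placebo estimates obtained from time shifts of the response. Fix integers $m,L\ge1$ with $N=n-2mL\ge2$. For a sequence $y$ let $y^{[j]}=(y_{t+(m+j)L})_{t=1}^N$. For $\delta=(\delta_j)_{|j|\le m}$, $\delta_j\in\RR^{p+1}$, put
$$
\bW\delta=\sum_{j=-m}^mW^{[j]}\delta_j\in\HH^N .
$$
Let $\cE_n$ be the event that $\bW\delta$ is a constant sequence only when $\delta=0$. On $\cE_n$ we call a measurable function $b:\HH^N\to\RR$, which may depend on the regressors, {\it equivariant} if
\begin{equation}\label{equi}
b(y+\bW\delta+v)=b(y)+\delta_{0,0}\quad\mbox{for all $y$, $\delta$ and constant sequences $v$.}
\end{equation}
One example is the least squares coefficient of $X^{[0]}$ in the regression of $y$ on the constants and all the shifted regressors. Define
$$
\hat\beta=b(Y^{[0]})\qquad\mbox{and}\qquad B_j=b(Y^{[j]}),\quad 0<|j|\le m .
$$
Let $0<\alpha<1/2$ and $r=\lfloor\alpha(m+1)\rfloor$. For $u=0,\dots,m$ take the $r$th largest of the numbers $B_j$, $j\in\{-u,\dots,m-u\}\setminus\{0\}$, and let $Q^+$ be the maximum of these $m+1$ values. Similarly, let $Q^-$ be the minimum of the $r$th smallest values. We set $b=0$ if $\cE_n$ fails, and $Q^\pm=\pm\infty$ if $\cE_n$ fails or $r=0$. The confidence interval is $[\hat\beta-Q^+,\hat\beta-Q^-]$, and $H_0$ is rejected if $\hat\beta-\beta_0>Q^+$.

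\begin{theorem}\label{exact}
If Assumption \ref{as-1} holds and $b$ is equivariant, then for every $n$, conditionally on the regressors,
$$
P(\beta<\hat\beta-Q^+)\le\alpha\qquad\mbox{and}\qquad P(\beta>\hat\beta-Q^-)\le\alpha .
$$
\end{theorem}

The construction combines the shifts of Harris (2020) with the device of Lei and Bickel (2021), who remove all rearranged copies of the design. The maximum over $u$ is a nonrandomized form of the random placement used in the serial test of Besag and Clifford (1989). The proof applies to any statistic that is unchanged when constants and shifted controls are added to $y$. For example, the statistic of Horv\'ath and Rice (2015), computed from $X^{[0]}$ and least squares residuals, gives an exact test of $\beta=0$ for any number of lags.

Our main result is that a single choice of $b$ makes this procedure optimal for all error laws simultaneously. For this we need conditions on the regressors.

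\begin{assumption}\label{as-2}
$W_i=g(\eta_i,\eta_{i-1},\dots)$ for a measurable $g$ and i.i.d.\ $\eta_i$, $E\|W_0\|^4<\infty$, and $\sum_\ell\ell^\theta\nu_\ell<\infty$ for some $0<\theta\le1$. Here $\nu_\ell=(E\|W_0-W_0^{(\ell)}\|^4)^{1/4}$, and $W_0^{(\ell)}$ is obtained by replacing $\eta_i$, $i\le-\ell$, with independent copies.
\end{assumption}
\begin{assumption}\label{as-3}
No $W_{0,a}$ is almost surely constant, and there is $\kappa\in(0,1]$ such that for all finitely supported arrays $u_{i,a}\in\HH$
$$
\kappa\sum_{i,a}\var\la W_{0,a},u_{i,a}\ra\le\var\sum_{i,a}\la W_{i,a},u_{i,a}\ra\le\frac1\kappa\sum_{i,a}\var\la W_{0,a},u_{i,a}\ra .
$$
\end{assumption}
\noindent Horv\'ath and Rice (2015) use Assumption \ref{as-2} with $\theta=1$. For real valued regressors, Assumption \ref{as-3} says that the spectral density matrix is nonsingular at every frequency. It also holds for independent copies of the functional autoregressions in their simulations, whose principal component scores are independent autoregressions with coefficients bounded away from one. The only further condition on the errors is ergodicity, and nonergodic errors can be handled by conditioning on the ergodic component.
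\begin{assumption}\label{as-4}
The sequence $\{\epsilon_i\}$ is ergodic.
\end{assumption}
\begin{assumption}\label{as-5}
$m\to\infty$, $m=O((\log n)^C)$ for some $C$, and $L/n^{1/2}$ is bounded away from zero and infinity.
\end{assumption}

To state the result we need the Fisher information of an arbitrary stationary sequence. A {\it trigonometric polynomial} $G(y)$ is a real linear combination of sines and cosines of finite sums $\sum_i\la\lambda_i,y_i\ra$, $\lambda_i\in\HH$. Let $\nabla_iG$ be its gradient with respect to $y_i$. For $v\in\HH$ define
$$
J(v)=\sup\big\{(E\la\nabla_0G(\epsilon),v\ra)^2:\ EG^2(\epsilon)\le1\big\}\in[0,\infty].
$$
Trigonometric polynomials are dense in $L^2$ of the law of $\epsilon=\{\epsilon_i\}$. Hence if $J(v)<\infty$, the Riesz theorem gives a unique stationary sequence $s_i(v)$ of functions of $\epsilon$ such that
\begin{equation}\label{score}
E[s_i(v)G(\epsilon)]=E\la\nabla_iG(\epsilon),v\ra\quad\mbox{for all }G,\qquad Es_i^2(v)=J(v).
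\end{equation}
Let $W_{i,a}-EW_{i,a}=\sum_k\xi_{i,a,k}\varphi_{a,k}$ be the Karhunen--Lo\`eve expansion, scaled so that $E\xi_{i,a,k}^2=1$ and $\varphi_{a,k}\ne0$. Let $\cA$ be the set of $a$ for which $\sum_kJ(\varphi_{a,k})<\infty$. For $a,a'\in\cA$ put
$$
\sigma_{i,a}=\sum_k\xi_{i,a,k}s_i(\varphi_{a,k}),\qquad
\cI_{a,a'}=\lim_{n\to\infty}\frac1nE\Big[\sum_{i=1}^n\sigma_{i,a}\sum_{i=1}^n\sigma_{i,a'}\Big].
$$
Lemma \ref{l-info} shows that $\cI$ exists and is positive definite. The information for $\beta$ is
\begin{equation}\label{info}
I=\min\{c^\top\cI c:\ c\in\RR^{\cA},\ c_0=1\}\quad\mbox{if }0\in\cA,\qquad I=\infty\quad\mbox{otherwise}.
\end{equation}
Let $\Phi$ be the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$ and $1/\infty=0$.

\begin{theorem}\label{main}
Let $b$ be the equivariant function defined in Section \ref{parem}, which does not depend on the laws of the errors and the regressors. If Assumptions \ref{as-1}--\ref{as-5} hold, then
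$$
n^{1/2}(\hat\beta-\beta)\ \stackrel{\mathcal D}{\to}\ \mathcal N(0,1/I)\qquad\mbox{and}\qquad n^{1/2}Q^\pm\ \stackrel{P}{\to}\ \pm z_\alpha I^{-1/2}.
$$
In particular, for $h>0$ the power against $\beta=\beta_0+hn^{-1/2}$ tends to $\Phi(hI^{1/2}-z_\alpha)$.
\end{theorem}

No test does better, even if it knows the law of the errors and needs to be valid only asymptotically and only for this law.

\begin{theorem}\label{bound}
Let Assumptions \ref{as-1}--\ref{as-4} hold. Let $\phi_n$ be tests, possibly depending on the laws of the errors and the regressors, such that $\limsup_n\sup_{\mu,\gamma}E_{\mu,\beta_0,\gamma}\phi_n\le\alpha$. Then for all $\mu$, $\gamma$ and $h>0$
$$
\limsup_{n\to\infty}E_{\mu,\beta_0+hn^{-1/2},\gamma}\,\phi_n\le\Phi(hI^{1/2}-z_\alpha).
$$
\end{theorem}

Thus the errors may have long memory, no moments, no density or no mixing property at all, and the test remains exact and asymptotically uniformly most powerful. The coverage statement is uniform over all error laws. The efficiency statement is for each fixed law, and we claim no rate of convergence in it.

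Section \ref{applic} defines the estimator, gives examples, and examines what happens without independent errors or random regressors. Theorems \ref{exact}--\ref{bound} are proved in Section \ref{proofs}. Three appendices contain the remaining arguments.

\section{The estimator and the scope of the results}\label{applic}

\subsection{Parameter estimates}\label{parem}
We work on $\cE_n$ and take $N>2m$. Write $\dot y_t=y_t-y_{t-1}$ and $\rho(x)=(1+\|x\|^2)^{1/2}$. Let $\tilde\delta(y)$ be the unique minimizer of the strictly convex and coercive function
$$
\delta\mapsto\sum_{t=2}^N\rho\big(\dot y_t-(\dot\bW\delta)_t\big),
$$
and let $\hat e=y-\bW\tilde\delta(y)$ be the residuals. We correct $\tilde\delta_{0,0}$ with the best linear combination of sample cross--covariances between the regressors and trigonometric functions of $\hat e$.

Fix a countable dense set $\HH_0\subset\HH$ containing $0$. Enumerate as $(a_l,u_l,\lambda_l)$, $l\ge1$, all triples in which $0\le a\le p$, $u\in\HH_0$, and $\lambda=(\lambda_i)$ is a finitely supported sequence in $\HH_0$. Let $q$ be the largest integer not exceeding $m$ such that for all $l\le q$ we have $\|u_l\|\le m$, $\sum_i\|\lambda_{l,i}\|\le m$, and $\lambda_{l,i}=0$ for $|i|>m$. Then $q\to\infty$ as $m\to\infty$.

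Let $\ave$ denote the average over $t\in\cT=\{m+1,\dots,N-m\}$. In this subsection $W_t$ stands for $W^{[0]}_t$, and $\bar W=\ave W_t$. For $e\in\HH^N$ and $l\le q$ define
\begin{align*}
&\lambda_l[e]_t=\sum_i\la\lambda_{l,i},e_{t+i}\ra,\qquad G_{t,l}(e)=\exp(\ii\lambda_l[e]_t),\qquad A_{t,l}=\la W_{t,a_l}-\bar W_{a_l},u_l\ra,\\
&\psi_{t,l}(e)=A_{t,l}\big(G_{t,l}(e)-\ave G_{\cdot,l}(e)\big),\qquad
D_{l,a}(e)=\ii\ave A_{t,l}G_{t,l}(e)\lambda_l[W_{\cdot,a}-\bar W_a]_t .
\end{align*}
We identify $\mathbb C^q$ with $\RR^{2q}$, so that $\psi_t(e)\in\RR^{2q}$ and $D(e)$ is a real $2q\times(p+1)$ matrix. With $M=\lceil n^{1/4}\rceil$ put
$$
S(e)=\ave\psi_t(e),\qquad\Omega(e)=\frac1{|\cT|}\sum_{s,t\in\cT}\Big(1-\frac{|s-t|}M\Big)_+\psi_s(e)\psi_t(e)^\top .
$$
Let $\be_0,\dots,\be_p$ be the unit vectors of $\RR^{p+1}$. Let $w(e)$ minimize
\begin{equation}\label{prog}
w^\top(\Omega(e)+q^{-1}\mathrm{Id})w\qquad\mbox{subject to}\qquad D(e)^\top w=\be_0,
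\end{equation}
with $w(e)=0$ if $q=0$ or the constraint cannot be met. The estimator is
\begin{equation}\label{bdef}
b(y)=\tilde\delta_{0,0}(y)+w(\hat e)^\top S(\hat e).
\end{equation}
Adding $\bW\delta$ to $y$ adds $\delta$ to $\tilde\delta$ and leaves $\hat e$ unchanged. Adding a constant leaves $\tilde\delta$ unchanged and multiplies each $G_{t,l}(\hat e)$ by a number of modulus one that does not depend on $t$. This replaces $S,D,\Omega,w$ by $OS,OD,O\Omega O^\top,Ow$ for an orthogonal matrix $O$. Hence $b$ is equivariant. For the same reason $b$ is unchanged when a constant is subtracted from a regressor.

The weights in \eqref{prog} are those of the generalized method of moments (Hansen (1982)), and the moments are of the type used by Feuerverger and McDunnough (1981). The minimization is a form of score matching; see Hyv\"arinen (2005), Feng et al (2026) for regression with independent errors, and Zschetzsche et al (2026) for a related numerical approach to signal detection. The tuning was chosen for the proofs, and we have not studied it by simulation.

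\subsection{Examples}
Let $p=0$. For real valued series with $J(1)<\infty$ we have
$$
I=\sum_{h=-\infty}^\infty\cov(X_0,X_h)\cov(s_0(1),s_h(1)).
$$
This is the centering constant of Horv\'ath and Rice (2015), with the response replaced by the score of the errors. For i.i.d.\ errors it is $\var(X_0)$ times their Fisher information, as in Bickel (1982). For Gaussian errors with spectral density $f_\epsilon$ and $1/f_\epsilon$ integrable it is $(2\pi)^{-1}\int_{-\pi}^\pi f_X/f_\epsilon$, as in Hannan (1963). For curves with i.i.d.\ Brownian errors, $I$ is the expected squared Cameron--Martin norm of $X_0-EX_0$. Whenever $I=\infty$, the interval has length $o_P(n^{-1/2})$.

\subsection{Errors that are only uncorrelated with the regressors}
Assumption \ref{as-1} rules out errors whose variance depends on the regressors. When this is a concern, one can give up efficiency and studentize. In this subsection let $b(y)=\sum_t\la R_t,y_t\ra$ be the least squares coefficient described after \eqref{equi}, let $\hat e$ be the least squares residuals, and put
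$$
\mathrm{se}^2(y)=n^{-2}+\sum_{s,t=1}^N\Big(1-\frac{|s-t|}M\Big)_+\la R_s,\hat e_s\ra\la R_t,\hat e_t\ra .
$$
Compute $Q^\pm$ from $B_j=b(Y^{[j]})/\mathrm{se}(Y^{[j]})$ and use the interval with endpoints $\hat\beta-\mathrm{se}(Y^{[0]})Q^\pm$. Let $\Gamma$ be the matrix with entries $E\la W_{0,a}-EW_{0,a},W_{0,a'}-EW_{0,a'}\ra$, and let $U_i=(W_i-EW_i)\Gamma^{-1}\be_0$. Let $\tau^2$ be the long run variance of $\la U_i,\epsilon_i-E\epsilon_i\ra$, and let $\tau_*^2$ be the same quantity with $\{\epsilon_i\}$ replaced by an independent copy.

\begin{theorem}\label{robust}
Under Assumption \ref{as-1} this interval satisfies the bounds of Theorem \ref{exact}. Suppose instead that $(W_i,\epsilon_i)$ jointly satisfies Assumption \ref{as-2}, that $E\la W_{0,a}-EW_{0,a},\epsilon_0\ra=0$ for all $a$, that $\Gamma$ is nonsingular, that $\tau,\tau_*>0$, and that Assumption \ref{as-5} holds. Then its endpoints are $\hat\beta_{LS}\mp z_\alpha\tau n^{-1/2}+o_P(n^{-1/2})$, where $\hat\beta_{LS}$ is the ordinary least squares estimator in \eqref{model}.
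\end{theorem}

So under weak dependence the interval agrees with that of Newey and West (1987) to first order, and under independence it is exact.

\subsection{Deterministic regressors}
Some condition on the regressors is needed for exactness to be free. Consider real observations $Y_i=\beta x_i+\epsilon_i$, where the $x_i=x_{i,n}$ are nonrandom and $\sum x_i^2=1$. Assume that the design does not concentrate at the ends of the sample, in the sense that $\sum_{i\le d}x_i^2+\sum_{i>n-d}x_i^2\to0$ whenever $d=o(n)$. For i.i.d.\ standard normal errors the Neyman--Pearson test of $\beta=0$ has power $\Phi(h-z_\alpha)$ at $\beta=h$.

\begin{theorem}\label{design}
Fix $h>0$. There are tests of $\beta=0$ that have level $\alpha$ for all stationary errors, and whose power at $\beta=h$ for i.i.d.\ standard normal errors tends to $\Phi(h-z_\alpha)$, if and only if
\begin{equation}\label{flat}
\sup_\omega\Big|\sum_{t=1}^nx_t\exp(\ii t\omega)\Big|^2=o(n).
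\end{equation}
\end{theorem}

Condition \eqref{flat} fails for polynomial trends and seasonal dummies. For such regressors exactness necessarily costs power.

\section{Proofs of Theorems \ref{exact}--\ref{bound}}\label{proofs}

Theorem \ref{exact} follows from a counting argument. The proof of Theorem \ref{main} has three steps. We first bound the second moment of the estimator by conditioning on the errors, so that no rate in their ergodic theorem is needed. An integration by parts then shows that an equivariant estimator obeying this bound must coincide with the normalized score. Finally, the same identity gives the equation of Stein (1972) for the normal law, together with the independence of the placebo estimates. No central limit theorem is invoked.

\begin{lemma}\label{l-rank}
Let $\{V_j\}$ be a stationary real sequence. The probability that, for every $u=0,\dots,m$, at most $r$ indices $j\in\{-u,\dots,m-u\}$ satisfy $V_j\ge V_0$ is at most $r/(m+1)$.
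\end{lemma}
\begin{proof}
Let $C_u$ be the event that at most $r$ indices $j\in\{0,\dots,m\}$ satisfy $V_j\ge V_u$. At most $r$ of $C_0,\dots,C_m$ occur, as one sees by considering the smallest $V_u$ for which $C_u$ occurs. By stationarity the probability in question is at most $P(C_u)$ for each $u$. Averaging over $u$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Condition on the regressors. We may assume that $\cE_n$ holds and $r\ge1$. The sequence $V_j=b(\epsilon^{[j]})$, $-\infty<j<\infty$, is stationary. By \eqref{equi},
\begin{equation}\label{pivot}
\hat\beta-\beta=V_0\qquad\mbox{and}\qquad B_j=V_j,\quad0<|j|\le m .
\end{equation}
The event $V_0>Q^+$ is the event in Lemma \ref{l-rank}. For the second bound apply the lemma to $-V_j$.
\end{proof}

From now on $b$ is given by \eqref{bdef}, and Assumptions \ref{as-1}--\ref{as-5} are in force. We may assume that $EW_0=0$, since this changes only $\mu$. Let $T_j=n^{1/2}b(\epsilon^{[j]})$, which is stationary in $j$.

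\begin{lemma}\label{l-mom}
We have $P(\cE_n)\to1$, and $\limsup_nE\min(T_0^2,K^2)\le1/I$ for every $K>0$.
\end{lemma}
\begin{proof}
Combine Lemmas \ref{l-info}, \ref{l-prelim} and \ref{l-exp}.
\end{proof}

When $I<\infty$, let $c$ be the minimizer in \eqref{info}, extended by zero outside $\cA$, and define
$$
\Delta_n=n^{-1/2}\sum_{i=1}^n\sum_{a\in\cA}c_a\sigma_{i,a},\qquad\epsilon(x)=(\epsilon_i+xn^{-1/2}W_ic)_{i=1}^n .
$$
Then $E\Delta_n^2\to I$. We write $W$ for $(W_1,\dots,W_n)$.

\begin{lemma}\label{l-parts}
If $I<\infty$, then for every bounded measurable $F$ and every $x\in\RR$
$$
EF(W,\epsilon(x))-EF(W,\epsilon(0))=\int_0^xE[F(W,\epsilon(x'))\Delta_n]\,dx' .
$$
\end{lemma}
\begin{proof}
First let $F(W,y)=f(W)G(y)$, with $f$ bounded and $G$ a trigonometric polynomial. Given $W$, the variable $G(\epsilon(x))$ is a trigonometric polynomial in $\epsilon$. So \eqref{score} gives
$$
E\Big[f(W)G(\epsilon(x))\sum_{k\le K}\xi_{i,a,k}s_i(\varphi_{a,k})\Big]
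=E\Big[f(W)\Big\la\nabla_iG(\epsilon(x)),\sum_{k\le K}\xi_{i,a,k}\varphi_{a,k}\Big\ra\Big].
$$
Let $K\to\infty$, using the $L^2$ convergence of both series and the boundedness of $\nabla_iG$. Multiplying by $n^{-1/2}c_a$ and summing over $i$ and $a$, we obtain $E[F(W,\epsilon(x))\Delta_n]=(d/dx)EF(W,\epsilon(x))$. This proves the identity for such $F$. These functions form a multiplicative class that generates the Borel $\sigma$--field, so the monotone class theorem completes the proof.
\end{proof}

\begin{lemma}\label{l-normal}
Let $I<\infty$. Then $T_0-\Delta_n/I\to0$ in probability. For any integers $j_n$ with $0<|j_n|\le m$, the pair $(T_0,T_{j_n})$ converges in distribution to two independent $\mathcal N(0,1/I)$ variables.
\end{lemma}
\begin{proof}
On $\cE_n$, replacing $\epsilon$ by $\epsilon(x)$ adds $x$ to $T_0$ and leaves $T_{j_n}$ unchanged, by \eqref{equi} and $c_0=1$. Let $f$ be bounded with a bounded continuous derivative, and let $g$ be bounded and measurable. Apply Lemma \ref{l-parts} to $1_{\cE_n}f(T_0)g(T_{j_n})$ and differentiate at $x=0$. Since $P(\cE_n)\to1$ and $E\Delta_n^2$ is bounded, we get
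\begin{equation}\label{stein}
E[f(T_0)g(T_{j_n})\Delta_n]=E[f'(T_0)g(T_{j_n})]+o(1).
\end{equation}
Take $g=1$ and $f(x)=K\tanh(x/K)$. Then $f^2(x)\le\min(x^2,K^2)$ and $f'=1-f^2/K^2$, so Lemma \ref{l-mom} yields
$$
\limsup_nE\Big(f(T_0)-\frac{\Delta_n}I\Big)^2\le\frac1I-\frac2I\Big(1-\frac1{IK^2}\Big)+\frac1I=\frac2{I^2K^2}.
$$
Lemma \ref{l-mom} also shows that $T_0$ is tight. Letting $K\to\infty$ proves the first claim.

Along any subsequence there is a further subsequence on which $(T_0,T_{j_n},\Delta_n)$ converges in distribution, and the limit has the form $(\zeta,\zeta',I\zeta)$. Let $\chi(s,t)$ be the characteristic function of $(\zeta,\zeta')$. The $\Delta_n$ are uniformly integrable. Hence \eqref{stein}, with $f(x)=\exp(\ii sx)$ and $g(x)=\exp(\ii tx)$, gives $\partial_s\chi=-(s/I)\chi$. Thus $\chi(s,t)=\exp(-s^2/(2I))\chi(0,t)$. By stationarity $\zeta'$ has the same law as $\zeta$, which proves the second claim.
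\end{proof}

\begin{lemma}\label{l-quant}
Let $m\to\infty$, let $F$ be a continuous and strictly increasing distribution function, and let $Q^\pm$ be computed from variables $B_j=B_{j,n}$. Suppose that for every $x$
$$
m^{-2}\sum\big|E(1\{B_j\le x\}-F(x))(1\{B_{j'}\le x\}-F(x))\big|\to0,
$$
where the sum is over $0<|j|,|j'|\le m$ with $|j-j'|\le m$. Then $Q^+\to F^{-1}(1-\alpha)$ and $Q^-\to F^{-1}(\alpha)$ in probability.
\end{lemma}
\begin{proof}
Let $F_u$ be the empirical distribution function of $B_j$, $j\in\{-u,\dots,m-u\}\setminus\{0\}$. The hypothesis gives $\max_uE(F_u(x)-F(x))^2\to0$. Also $|F_u(x)-F_{u'}(x)|\le|u-u'|/m$. Using a finite grid for $u/m$, we get $\max_u|F_u(x)-F(x)|\to0$ in probability. The claim follows because $r/m\to\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use \eqref{pivot}, which also shows that the law of $(\hat\beta-\beta,Q^+,Q^-)$ does not depend on the parameters.

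If $I=\infty$, then $T_0\to0$ in probability by Lemma \ref{l-mom}. By stationarity, for every $x>0$ the expected fraction of $|j|\le m$ with $|T_j|>x$ tends to zero. Since $r/m\to\alpha$, we get $n^{1/2}Q^\pm\to0$ in probability.

If $I<\infty$, then Lemma \ref{l-normal} gives the limit law of $T_0$. The pair $(T_j,T_{j'})$ has the law of $(T_0,T_{j'-j})$. So the same lemma verifies the hypothesis of Lemma \ref{l-quant} for the $T_j$, with $F(x)=\Phi(xI^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that $I<\infty$. For $0\le x\le h$ let $\pi_n(x)$ be the rejection probability when the intercept is $\mu$ and the coefficient vector is $(\beta_0+hn^{-1/2},\gamma)-(h-x)n^{-1/2}c$. Then $\pi_n(0)\le\alpha+o(1)$, and $\pi_n(h)$ is the power in question. By Lemma \ref{l-parts}, $\pi_n$ is absolutely continuous. Since $0\le\phi_n\le1$, the same lemma gives, for almost all $x$ and all $z$,
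$$
\pi_n'(x)\le z\pi_n(x)+E(\Delta_n-z)_+ .
$$
By Lemma \ref{l-normal}, $\Delta_n$ converges in distribution to $I^{1/2}\mathcal N$, where $\mathcal N$ is standard normal. By uniform integrability, $E(\Delta_n-z)_+\to E(I^{1/2}\mathcal N-z)_+$ uniformly in $z$. Choosing $z=I^{1/2}\Phi^{-1}(1-\pi_n(x))$, we obtain
$$
\pi_n'(x)\le I^{1/2}\Phi'(\Phi^{-1}(\pi_n(x)))+o(1)
$$
uniformly over almost all $x$ with $0<\pi_n(x)<1$. Fix $\alpha<\alpha_1<\alpha_2<1$, and let $\bar\pi_n$ be $\pi_n$ truncated to $[\alpha_1,\alpha_2]$. Then $\Phi^{-1}(\bar\pi_n)$ is absolutely continuous with derivative at most $I^{1/2}+o(1)$, and $\bar\pi_n(0)=\alpha_1$ for large $n$. Therefore $\limsup_n\Phi^{-1}(\bar\pi_n(h))\le\Phi^{-1}(\alpha_1)+hI^{1/2}$. Now let $\alpha_1\downarrow\alpha$ and $\alpha_2\uparrow1$.
\end{proof}

\medskip\noindent
{\sc Summary:} When the errors of a regression between time series are independent of the regressors, their stationarity is enough for confidence intervals that are valid in finite samples. For weakly dependent and nondegenerate regressors, one such interval is asymptotically as short as if the whole law of the errors were known, whatever that ergodic law may be. This holds for curves as well as for scalars. A studentized version remains asymptotically valid when the errors are only uncorrelated with the regressors. For trends and seasonal regressors, exactness cannot be had without a loss of power.

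\appendix
\section{Bounds for covariances and the information}\label{app-a}

Throughout the appendices $EW_0=0$, and $\nu_\ell=0$ for $\ell<0$. The first lemma uses the projection method of Wu (2005).

\begin{lemma}\label{l-cov}
Let Assumption \ref{as-2} hold and let $\|u\|,\|v\|\le1$. Let $F_t$ be $\la W_{t,a},u\ra\la W_{t+d,a'},v\ra$ or $\la W_{t,a},W_{t+d,a'}\ra$. There is a constant $C$, not depending on $d,u,v$, such that for all complex numbers $x_t$
$$
|EF_0|\le C\nu_{|d|}\qquad\mbox{and}\qquad E\Big|\sum_tx_t(F_t-EF_t)\Big|^2\le C\sum_t|x_t|^2 .
$$
Moreover, $\nu_\ell=O(\ell^{-1-\theta})$.
\end{lemma}
\begin{proof}
For $d\ge0$ the variable $W_d^{(d)}$ has mean zero and is independent of $W_0$, which gives the first bound. The case $d<0$ is symmetric.

Two copies of $W_t$ that share their $\ell$ most recent innovations are within $2\nu_\ell$ of each other in $L^4$, since each is at distance $\nu_\ell$ from a third copy with fresh earlier innovations. In particular $\nu_{\ell'}\le2\nu_\ell$ for $\ell'\ge\ell$, which gives the last claim.

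Let $P_k=E[\,\cdot\,|\eta_k,\eta_{k-1},\dots]-E[\,\cdot\,|\eta_{k-1},\eta_{k-2},\dots]$. Replacing $\eta_k$ by an independent copy and using H\"older's inequality, we get
\begin{equation}\label{proj}
(E|P_kF_t|^2)^{1/2}\le C(\nu_{t-k}+\nu_{t+d-k}).
\end{equation}
The $P_k$ are orthogonal projections with orthogonal ranges, and $F_t-EF_t=\sum_kP_kF_t$. By Young's convolution inequality, the second bound holds with the constant $(\sum_k(E|P_kF_0|^2)^{1/2})^2$, which is bounded uniformly in $d$ by \eqref{proj}.
\end{proof}

Let $\cF$ be the linear span of the variables $\la W_{i,a},u\ra(G(\epsilon)-EG(\epsilon))$, where $G$ is a trigonometric polynomial. Let $\psi_t$ denote $\psi$ with both $W$ and $\epsilon$ shifted by $t$. Define
$$
\|\psi\|_*^2=\lim_{n\to\infty}\frac1nE\Big(\sum_{t=1}^n\psi_t\Big)^2,\qquad(\partial\psi)_a=\sum_hE\la\nabla_h\psi,W_{h,a}\ra,
$$
where $\nabla_h$ acts on $\epsilon_h$. For $\psi\in\cF$ the limit equals the absolutely convergent sum $\sum_hE\psi_0\psi_h$, by Lemma \ref{l-cov}. Let $\la\cdot,\cdot\ra_*$ be the associated bilinear form, and put
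$$
v_*=\inf\{\|\psi\|_*^2:\ \psi\in\cF,\ \partial\psi=\be_0\}.
$$

\begin{lemma}\label{l-info}
Under Assumptions \ref{as-1}--\ref{as-3}, the matrix $\cI$ exists and is positive definite, $\partial$ maps $\cF$ onto $\RR^{p+1}$, and $v_*\le1/I$.
\end{lemma}
\begin{proof}
By Assumption \ref{as-3}, the covariance matrix $\Sigma$ of the family $\{\xi_{i,a,k}\}$ is an operator on $\ell^2$ with spectrum in $[\kappa,1/\kappa]$. Let $\psi=\sum_{a,k}\xi_{0,a,k}G_{a,k}$, where the $G_{a,k}$ are functions of $\epsilon$ with $\sum EG_{a,k}^2<\infty$. Conditioning on $\epsilon$ gives, for all $n$,
\begin{equation}\label{frame}
\kappa\sum_{a,k}EG_{a,k}^2\le\frac1nE\Big(\sum_{t=1}^n\psi_t\Big)^2\le\frac1\kappa\sum_{a,k}EG_{a,k}^2 .
\end{equation}
The limit $\|\psi\|_*$ exists for finite sums, and hence for all such $\psi$ by \eqref{frame}. So $\cI$ exists. Taking $G(y)=\sin(t\la v,y_0\ra)$ with small $t>0$ shows that $J(v)>0$ for $v\ne0$. Thus $\cI$ is positive definite by \eqref{frame}.

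Next fix $a$, and let $G_k$ be finitely many centered trigonometric polynomials with
\begin{equation}\label{norm1}
\sum_kE\la\nabla_0G_k(\epsilon),\varphi_{a,k}\ra=1 .
\end{equation}
The family $\xi^*=\Sigma^{-1}\xi$ is biorthogonal to $\xi$. Multiply the entry of $\Sigma^{-1}$ in row $(i,a,k)$ and column $(i',a',k')$ by $(1-|i-i'|/K)_+1\{k'\le K\}$, and call the result $\Lambda_K$. It is a Fej\'er average of unitary conjugates of $\Sigma^{-1}$, composed with a projection, so $\|\Lambda_K\|\le1/\kappa$. It commutes with the time shift. The variables $\xi^K=\Lambda_K\xi$ are finite linear combinations of the $\xi$'s, and $\xi^K_{0,a,k}\to\xi^*_{0,a,k}$ in $L^2$ as $K\to\infty$.

Put $\psi^K=\sum_k\xi^K_{0,a,k}G_k(\epsilon)\in\cF$. Conditioning on $\epsilon$ gives $\|\psi^K\|_*^2\le\kappa^{-3}\sum_kEG_k^2$. Furthermore,
$$
(\partial\psi^K)_{a'}=\sum_{k,h}E\big[\xi^K_{0,a,k}\la W_{h,a'},E\nabla_hG_k(\epsilon)\ra\big]\to1\{a'=a\},
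$$
because the sum is finite, $\xi^*$ is biorthogonal to $\xi$, and \eqref{norm1} holds.

Since $J(\varphi_{a,1})>0$, condition \eqref{norm1} can be met for every $a$. So the range of $\partial$ is dense in $\RR^{p+1}$, and hence equal to it. Fixing preimages of $\be_0,\dots,\be_p$, we see that a small error in $\partial\psi$ can be removed by a proportionally small change in $\|\psi\|_*$.

Suppose that $a\notin\cA$. There are finitely many $\tilde G_k$ with $E\tilde G_k^2\le1$ such that the numbers $d_k=E\la\nabla_0\tilde G_k,\varphi_{a,k}\ra$ have an arbitrarily large sum of squares. Then $G_k=d_k(\tilde G_k-E\tilde G_k)/\sum_ld_l^2$ satisfies \eqref{norm1}, and $\sum EG_k^2\le1/\sum d_l^2$. We conclude that
\begin{equation}\label{free}
\inf\{\|\psi\|_*:\ \psi\in\cF,\ \partial\psi=\be_a\}=0\qquad\mbox{for }a\notin\cA .
\end{equation}
This proves the lemma if $0\notin\cA$.

If $0\in\cA$, let $\psi^*=\sum_{a\in\cA}(\cI^{-1})_{0,a}\sigma_{0,a}$. Then $\|\psi^*\|_*^2=1/I$ and $\la\psi^*,\sigma_{0,a}\ra_*=1\{a=0\}$ for $a\in\cA$. By \eqref{score} we have $Es_0(v)=0$. So by \eqref{frame}, $\psi^*$ is a limit in $\|\cdot\|_*$ of finite sums $\psi=\sum\xi_{0,a,k}G_{a,k}$ with centered trigonometric polynomials $G_{a,k}$. For such $\psi$ and $a\in\cA$, \eqref{score} gives
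$$
\Big\la\psi,\sum_{k\le K}\xi_{0,a,k}s_0(\varphi_{a,k})\Big\ra_*=\sum_hE\Big\la\nabla_h\psi,\sum_{k\le K}\xi_{h,a,k}\varphi_{a,k}\Big\ra .
$$
Letting $K\to\infty$, we get $\la\psi,\sigma_{0,a}\ra_*=(\partial\psi)_a$. Hence we can choose $\psi\in\cF$ with $\|\psi\|_*^2$ arbitrarily close to $1/I$ and with $(\partial\psi)_a$ arbitrarily close to $1\{a=0\}$ for $a\in\cA$. We remove these small errors as above, and then remove the coordinates $a\notin\cA$ using \eqref{free}. This gives $v_*\le1/I$.
\end{proof}

\section{Asymptotics for the estimator}\label{app-b}

Assumptions \ref{as-1}--\ref{as-5} hold in this section. We write $\tO(c_n)$ for a term that is $O_P(c_n(\log n)^C)$ for some $C$. All dimensions, and all norms of the $u_l$ and $\lambda_l$, are bounded by powers of $\log n$. Therefore entrywise moment bounds give $\tO$ bounds for whole vectors and matrices. By stationarity we relabel time so that $\epsilon^{[0]}=(\epsilon_1,\dots,\epsilon_N)$ and $W^{[j]}_t=W_{t+jL}$, and we write $\epsilon$ for $\epsilon^{[0]}$ in the arguments of $\tilde\delta$, $b$, $S$ and $G$.

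\begin{lemma}\label{l-prelim}
We have $P(\cE_n)\to1$ and $\tilde\delta(\epsilon)=\tO(n^{-1/2})$.
\end{lemma}
\begin{proof}
Let $\dot\bW_t$ be the linear map $\delta\mapsto(\dot\bW\delta)_t$, and let $F(\delta)=N^{-1}\sum_t\rho(\dot\epsilon_t-\dot\bW_t\delta)$. Since $\|\nabla\rho\|\le1$, the first bound in Lemma \ref{l-cov}, applied conditionally on $\epsilon$, gives $\nabla F(0)=\tO(n^{-1/2})$.

The fourth moment condition gives $\max_t\|\dot\bW_t\|=\tO(n^{1/4})$. So with probability tending to one, $\|\dot\bW_t\delta\|\le1$ for all $t$ and all $|\delta|\le n^{-1/3}$. The Hessian of $\rho$ at $x$ is at least $(1+\|x\|^2)^{-3/2}\mathrm{Id}$. Hence on this ball the Hessian of $F$ is at least
$$
N^{-1}\sum_t\omega_t\dot\bW_t^*\dot\bW_t,\qquad\omega_t=\big(1+(1+\|\dot\epsilon_t\|)^2\big)^{-3/2}\in(0,1].
$$
By Lemma \ref{l-cov} this matrix equals $(N^{-1}\sum_t\omega_t)E\dot\bW_2^*\dot\bW_2+\tO(n^{-1/2})$, and $N^{-1}\sum_t\omega_t\to E\omega_2>0$ in probability. Summing Assumption \ref{as-3} over an orthonormal basis of $\HH$, we get for $L\ge2$
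$$
E\|\dot\bW_2\delta\|^2\ge2\kappa|\delta|^2\min_aE\|W_{0,a}\|^2 .
$$
Thus with probability tending to one, $F$ is strongly convex on the ball with a fixed modulus. This implies $\cE_n$. Since $\nabla F(0)=o_P(n^{-1/3})$, the minimizer of the convex function $F$ lies in the ball and has norm $O_P(|\nabla F(0)|)$.
\end{proof}

\begin{lemma}\label{l-exp}
For every $K>0$ we have $\limsup_nE\min(nb^2(\epsilon),K^2)\le v_*$.
\end{lemma}
\begin{proof}
Write $G_{t,l}=G_{t,l}(\epsilon)$, $\bar G_l=\ave G_{t,l}$, $A^\circ_{t,l}=\la W_{t,a_l},u_l\ra$ and $\psi^\circ_{t,l}=A^\circ_{t,l}(G_{t,l}-\bar G_l)$. Then $S(\epsilon)=\ave\psi_t^\circ$. Define the following functions of $\epsilon$ alone:
$$
\Omega^\circ=|\cT|\,E[S(\epsilon)S(\epsilon)^\top|\epsilon],\qquad D^\circ_{l,a}=\ii\bar G_lE\big(A^\circ_{0,l}\lambda_l[W_{\cdot,a}]_0\big).
$$
By Lemma \ref{l-cov}, $\Omega^\circ$ and $D^\circ$ are $\tO(1)$, while $S(\epsilon)$ and $\bar W$ are $\tO(n^{-1/2})$.

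{\it Step 1: the effect of the residuals.} Let $|x|_s=(\ave|x_t|^s)^{1/s}$ and $x_{t,l}=\lambda_l[\bW\tilde\delta]_t$, so that $G_{t,l}(\hat e)=G_{t,l}\exp(-\ii x_{t,l})$. We have $|A_{\cdot,l}|_4=\tO(1)$, and $|x_{\cdot,l}|_4=\tO(n^{-1/2})$ by Lemma \ref{l-prelim}. Lemma \ref{l-cov}, applied conditionally on $\epsilon$, gives
\begin{equation}\label{jac}
\ave A_{t,l}G_{t,l}\lambda_l[W^{[j]}_{\cdot,a}]_t=\bar G_lE\big(A^\circ_{0,l}\lambda_l[W^{[j]}_{\cdot,a}]_0\big)+\tO(n^{-1/2}).
\end{equation}
For $j\ne0$ the expectation involves only lags of at least $L-m$, so it is $\tO(n^{-1/2})$ as well. Now $S_l(\hat e)=\ave A_{t,l}G_{t,l}\exp(-\ii x_{t,l})$ and $|\exp(-\ii x)-1+\ii x|\le x^2$. With \eqref{jac} and H\"older's inequality we obtain
\begin{equation}\label{SD}
S(\hat e)=S(\epsilon)-D^\circ\tilde\delta_0+\tO(n^{-1}),\qquad D(\hat e)=D^\circ+\tO(n^{-1/2}).
\end{equation}

H\"older's inequality also gives $|\psi(\hat e)-\psi^\circ|_2=\tO(n^{-1/2})$ and $|\psi^\circ|_2=\tO(1)$. So replacing $\psi(\hat e)$ by $\psi^\circ$ changes $\Omega(\hat e)$ by $\tO(Mn^{-1/2})$. By Lemma \ref{l-cov}, replacing the sum for each of the $2M-1$ lags by its conditional expectation given $\epsilon$ causes a further total change of $\tO(Mn^{-1/2})$. The result differs from $\Omega^\circ$ by $\tO(\sum_h\min(1,|h|/M)\nu_{|h|})=\tO(M^{-\theta})$. Hence
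\begin{equation}\label{Om}
\Omega(\hat e)=\Omega^\circ+\tO(n^{-\theta/4}).
\end{equation}

{\it Step 2: the weights.} Let $\cF_0\subset\cF$ be the span of the real and imaginary parts of
$$
f_l=A^\circ_{0,l}\big(\exp(\ii\lambda_l[\epsilon]_0)-E\exp(\ii\lambda_l[\epsilon]_0)\big),\qquad l\ge1 .
$$
Shifting the terms of an element of $\cF$ in time changes neither $\|\cdot\|_*$ nor $\partial$. Both depend continuously on the vectors $u$ and $\lambda_i$, by dominated convergence. So Lemma \ref{l-info} implies that $\partial$ maps $\cF_0$ onto $\RR^{p+1}$, and that $v_*$ is also the infimum over $\cF_0$.

By the ergodic theorem and the summability of the $\nu_\ell$, each fixed entry of $D^\circ$ converges in probability to the corresponding entry of $\partial f_l$. In the same way, each fixed entry of $\Omega^\circ$ converges to the corresponding value of $\la\cdot,\cdot\ra_*$. In particular, a fixed finite set of rows of $D^\circ$ converges to a matrix of rank $p+1$. So the smallest singular value of $D^\circ$ is bounded away from zero with probability tending to one. On this event the solution of \eqref{prog} for $(\Omega^\circ,D^\circ)$ is
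$$
w^\circ=R^{-1}D^\circ(D^{\circ\top}R^{-1}D^\circ)^{-1}\be_0,\qquad R=\Omega^\circ+q^{-1}\mathrm{Id},
$$
and off it we put $w^\circ=0$. The matrices $R$, $R^{-1}$, $D^\circ$ and $(D^{\circ\top}R^{-1}D^\circ)^{-1}$ are all $\tO(1)$. Thus $w^\circ=\tO(1)$, and $w(\hat e)=w^\circ+\tO(n^{-\theta/4})$ by \eqref{SD} and \eqref{Om}. Since $D^{\circ\top}w^\circ=\be_0$, the preliminary estimate cancels in \eqref{bdef}, and
\begin{equation}\label{lin}
b(\epsilon)=w^{\circ\top}S(\epsilon)+o_P(n^{-1/2}).
\end{equation}

{\it Step 3: the variance.} Let $\psi\in\cF_0$ satisfy $\partial\psi=\be_0$. A change of size $o_P(1)$ in a fixed finite set of coordinates turns its coefficient vector into a vector $w$ with $D^{\circ\top}w=\be_0$. Since $q\to\infty$, the minimality of $w^\circ$ gives $w^{\circ\top}\Omega^\circ w^\circ\le\|\psi\|_*^2+o_P(1)$. As $w^\circ$ depends only on $\epsilon$,
$$
E\big[n(w^{\circ\top}S(\epsilon))^2\big|\epsilon\big]=\frac n{|\cT|}w^{\circ\top}\Omega^\circ w^\circ\le\|\psi\|_*^2+o_P(1).
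$$
Bounded convergence now gives $\limsup_nE\min(n(w^{\circ\top}S(\epsilon))^2,K^2)\le\|\psi\|_*^2$. The function $\min(x^2,K^2)$ is bounded and Lipschitz, so \eqref{lin} transfers this bound to $b(\epsilon)$. It remains to take the infimum over $\psi$.
\end{proof}

\section{Proofs of Theorems \ref{robust} and \ref{design}}

\begin{proof}[Proof of Theorem \ref{robust}]
The standard error is unchanged when $\bW\delta$ and constants are added to $y$. So the first claim follows from Lemma \ref{l-rank} with $V_j=b(\epsilon^{[j]})/\mathrm{se}(\epsilon^{[j]})$.

For the second claim we may assume that $E\epsilon_0=0$. We use the notation of Appendix \ref{app-b} and apply Lemma \ref{l-cov} to $(W_i,\epsilon_i)$, noting that $\nu_\ell=o(n^{-1/2})$ uniformly in $\ell\ge L$. The Gram matrix of the centered shifted regressors, divided by $N$, is $\mathrm{Id}\otimes\Gamma+\tO(n^{-1/2})$, so $P(\cE_n)\to1$. The averaged products of these regressors with $\epsilon^{[j]}$ are $\tO(n^{-1/2})$. Consequently all least squares coefficients of $\epsilon^{[j]}$ are $\tO(n^{-1/2})$, and so are the empirical $L^4$ norms of $NR_t-U_t$ and $\hat e_t-\epsilon_{t+jL}$. The variables $\la U_t,\epsilon_{t+jL}\ra$ have mean $o(n^{-1/2})$. Denoting their centered versions by $\zeta_{t,j}$, we get uniformly in $|j|\le m$
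\begin{align*}
N^{1/2}b(\epsilon^{[j]})&=N^{-1/2}\sum_t\zeta_{t,j}+o_P(1),\\
N\mathrm{se}^2(\epsilon^{[j]})&=N^{-1}\sum_{s,t}\Big(1-\frac{|s-t|}M\Big)_+\zeta_{s,j}\zeta_{t,j}+o_P(1).
\end{align*}

We next approximate $U_t$ and $\epsilon_t$ by projecting them onto the ball of radius $\ell$, conditioning on $\eta_t,\dots,\eta_{t-\ell}$, and centering. Let $\zeta^\ell_{t,j}$ be the resulting centered products. The projection is $1$--Lipschitz, so \eqref{proj} holds for them uniformly in $\ell$. Also, $E(\zeta_{t,j}-\zeta^\ell_{t,j})^2\to0$ as $\ell\to\infty$, uniformly in $j$ and $n$. By dominated convergence, the constant in the second bound of Lemma \ref{l-cov} for $\zeta_{t,j}-\zeta^\ell_{t,j}$ tends to zero, uniformly in $j$ and $n$. The quadratic form above is $(NM)^{-1}$ times a sum of squared block sums of length at most $M$, so its square root is a seminorm. Hence the approximation changes both the normalized sum and this square root by an amount that is uniformly small in $L^2$.

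For fixed $\ell$, any linear combination of $\zeta^\ell_{t,j}$ and $\zeta^\ell_{t,j'}$ is a bounded sequence with a dependency graph of bounded degree. The normalized sum of such a sequence is asymptotically normal whenever its variance converges (Janson (1988), Theorem 2). Moreover, the quadratic form has variance $O(M^2/n)$.

It remains to compute covariances. Let $j,j'\ne0$ and let $n$ be large. The expectation $E\zeta^\ell_{t,j}\zeta^\ell_{s,j'}$ vanishes if one of $t,t+jL,s,s+j'L$ is farther than $\ell$ from the other three. This is always so when $j'\ne\pm j$. When $j'=j$ it is so unless $|s-t|\le\ell$, and then the expectation is the same as for independent errors.

Letting $n\to\infty$ and then $\ell\to\infty$, we find that $n\,\mathrm{se}^2(\epsilon^{[j]})$ tends in probability to $\tau^2$ for $j=0$ and to $\tau_*^2$ for $j\ne0$. We also find that $(B_j,B_{j'})$ tends in distribution to two independent standard normal variables along every sequence of nonzero $j,j'$ with $j'\ne\pm j$. Lemma \ref{l-quant} gives $Q^\pm\to\pm z_\alpha$ in probability. Finally, $\hat\beta_{LS}-\beta$ has the same expansion as $b(\epsilon^{[0]})$ with $2mL=o(n)$ additional terms, so $\hat\beta-\hat\beta_{LS}=o_P(n^{-1/2})$.
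\end{proof}

\begin{proof}[Proof of Theorem \ref{design}]
Let $\hat x(\omega)$ be the sum in \eqref{flat}, and let $\varrho_d=\sum_tx_tx_{t+d}$, with $x_t=0$ outside $\{1,\dots,n\}$.

Suppose that \eqref{flat} holds. Parseval's identity gives $\sum_d\varrho_d^2\le\sup|\hat x|^2=o(n)$. So we can choose $m=o(n)$ with $\sum_d\varrho_d^2=o(m)$, and then $m\to\infty$. Put $V_j=\sum_{t=m+1}^{n-m}x_tY_{t+j}$, compute $Q^+$ from $B_j=V_j$, and reject if $V_0>Q^+$. The level is at most $\alpha$ by Lemma \ref{l-rank}. Under the alternative the $V_j$ are jointly normal. By the condition on the ends of the design, their means are $h\varrho_j+o(1)$ and their covariances are $\varrho_{j-j'}+o(1)$, uniformly in $j$ and $j'$. For each $c>0$ only $o(m)$ lags have $|\varrho_d|>c$. Lemma \ref{l-quant} therefore gives $Q^+\to z_\alpha$ in probability, and the power tends to $\Phi(h-z_\alpha)$.

Conversely, suppose that $\phi_n$ has the stated properties and that $|\hat x(\omega_n)|^2\ge cn$ along a subsequence, for some $c>0$. Let $E_0$ refer to $\beta=0$ and i.i.d.\ standard normal errors. Put $\phi_n^*=1\{\sum x_tY_t>z_\alpha\}$, $\Lambda=\exp(h\sum x_tY_t-h^2/2)$ and $\lambda=\exp(hz_\alpha-h^2/2)$. The level and the power of $\phi_n$ give
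$$
E_0|\phi_n^*-\phi_n||\Lambda-\lambda|=E_0(\phi_n^*-\phi_n)(\Lambda-\lambda)\to0 .
$$
Since $\Lambda$ has a fixed continuous law under $E_0$, it follows that $E_0|\phi_n^*-\phi_n|\to0$.

Now add $n^{-1/2}(\zeta\cos\omega_nt+\zeta'\sin\omega_nt)$ to the errors, where $\zeta$ and $\zeta'$ are independent standard normal variables, independent of the errors. The new errors are stationary. The added vector has squared norm at most $\zeta^2+\zeta'^2$, so the new law is contiguous to the old one. Hence $\phi_n-\phi_n^*\to0$ in probability under the new law as well. But now $\sum x_tY_t$ is centered normal with variance $1+|\hat x(\omega_n)|^2/n\ge1+c$. So along the subsequence the rejection probability of $\phi_n$ is at least $1-\Phi(z_\alpha(1+c)^{-1/2})+o(1)$, which eventually exceeds $\alpha$. This is a contradiction.
\end{proof}

\end{document}
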